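# Witten's conjecture by counting the zeros of a differential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Witten–Kontsevich theorem, both as the KdV hierarchy and as the Dijkgraaf–Verlinde–Verlinde recursion, using only basic intersection theory on the moduli space of stable curves. A differential with five simple poles on a curve of genus $g$ has $2g+3$ zeros. We show that this count reduces the KdV equation to its terms of degree at most two, which follow from the string and dilaton equations.

## 1. Introduction

### 1.1. The theorem

We work over $\mathbb C$. Put

$$
\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g=\int_{\overline{\mathcal M}_{g,n}}\psi_1^{d_1}\cdots\psi_n^{d_n},
\qquad
F=\sum_{g,n}\frac{\hbar^g}{n!}\sum_{d_1,\dots,d_n}\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g\,t_{d_1}\cdots t_{d_n}.
$$

Unstable brackets and brackets with a negative index are zero. Write $\partial_i=\partial/\partial t_i$ and denote $\partial_0$ by a prime. Set $u=F''$ and $\sigma_k=(2k+1)!!\,\tau_k$.

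**Theorem (Witten–Kontsevich).**

**(A)** *The KdV equation holds:* $\ \partial_1F'=\frac12u^2+\frac{\hbar}{12}u''$.

**(B)** *The KdV hierarchy holds: for all $a\ge0$,*

$$
(2a+3)\,\partial_{a+1}F''=\big(u'+2u\,\partial_0+\tfrac{\hbar}{4}\partial_0^3\big)\,\partial_aF'.
$$

**(C)** *Apart from the initial values $\langle\sigma_0^3\rangle_0=1$ and $\langle\sigma_1\rangle_1=\frac18$, for every $m\ge0$ and every finite family $(k_i)_{i\in S}$ of nonnegative integers,*

$$
\begin{aligned}
\Big\langle\sigma_m\prod_{i\in S}\sigma_{k_i}\Big\rangle_g
={}&\sum_{j\in S}(2k_j+1)\Big\langle\sigma_{m+k_j-1}\prod_{i\ne j}\sigma_{k_i}\Big\rangle_g
+\frac12\sum_{a+b=m-2}\Big\langle\sigma_a\sigma_b\prod_{i\in S}\sigma_{k_i}\Big\rangle_{g-1}\\
&+\frac12\sum_{a+b=m-2}\ \sum_{\substack{I\sqcup J=S\\ g_1+g_2=g}}
\Big\langle\sigma_a\prod_{i\in I}\sigma_{k_i}\Big\rangle_{g_1}
\Big\langle\sigma_b\prod_{i\in J}\sigma_{k_i}\Big\rangle_{g_2}.
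\end{aligned}
$$

Part (C) expresses the Virasoro constraints [DVV]. It is the recursion $(*)$ that is the main result of Kim and Liu [KiL].

### 1.2. Previous proofs

The theorem was conjectured by Witten [W]. The existing proofs fall into four groups.

- **Ribbon graphs.** Kontsevich's original proof [Ko] uses the Strebel cell decomposition and a matrix integral. The matrix integral can be replaced by a geometric recursion; see [A+].
- **Hyperbolic geometry.** Mirzakhani [M] uses her recursion for Weil–Petersson volumes and symplectic reduction.
- **Hurwitz numbers.** The proofs in [OP], [KaL], [KiL] and [CLL] use the ELSV formula [ELSV] or virtual localization on spaces of relative stable maps. Kazarian and Lando [KaL] give a particularly short deduction from ELSV and the KP equation for Hurwitz numbers.
- **Double ramification cycles.** These are used in [AHS]. They also underlie the very short 2026 proof of Blot, Lewański and Shadrin [BLS]. That proof starts from the master relation of [BSS], which is proved by relative virtual localization.

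A recent variant on the integrable-systems side, through GUE correlators, is given in [Y].

### 1.3. What is new

The theorem is known, and the contribution here is the proof of (A) in §§2–4. The short proofs [KaL] and [BLS] are deductions from a substantial earlier theorem that compares $\psi$-integrals with a second enumerative theory. The present proof is simpler because it needs neither a second theory nor a comparison theorem. It uses no cell decomposition, stable maps, virtual classes, localization, Hodge integrals, representation theory or asymptotics.

Besides Riemann–Roch and the residue theorem, it uses only the following standard facts.

1. $\overline{\mathcal M}_{g,n}$ is a smooth, proper, irreducible Deligne–Mumford stack of dimension $3g-3+n$. Its boundary is a normal crossing divisor parametrized by the finite gluing maps [ACG].
2. Rational Chow groups satisfy excision, homotopy invariance for vector bundles, flat base change and the projection formula [F, V].
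3. The string and dilaton equations hold [W]. With $D=\sum_{i\ge0}t_{i+1}\partial_i$ and $\Theta=2\hbar\,\partial_\hbar+\sum_{i\ge0}t_i\partial_i$, they read

$$
F'=DF+\tfrac12t_0^2,\qquad \partial_1F=(\Theta-2)F+\tfrac{\hbar}{24}. \tag{1}
$$

The argument has three steps.

- Eliminating $\hbar$ from (A) turns it into the vanishing of all $\psi$-integrals against one class $E$ of degree two. This class is compatible with attaching tails to a curve (§2).
- Up to cycles of curves with tails, a monomial in the $\psi$-classes is a multiple of the locus where a differential has prescribed zeros (§§3–4).
- The cycles with tails contribute nothing, by induction, so their multiplicities are never computed. The remaining locus is empty except in a few small cases, because the differential has too few zeros (§4).

The passage from (A) to (B) and (C) is classical [W, DVV]. We prove it in §5 for completeness.

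**Borrowed ideas.** Raising the order of a zero by multiplying by a $\psi$-class is Sauvaget's induction [S]. Vanishing statements are derived from empty loci of differentials in [GK] and [PS]. The use of extra "frozen" marked points, and the degree beyond which $\psi$-monomials are supported on curves with tails, are suggested by the relations conjectured in [BS] and proved in [BSS]. Our cut-and-paste argument is a version of "breaking up a zero" [KZ]. No result of these papers is assumed.

## 2. Reduction to one class of degree two

Give $\hbar$ and every $t_i$ degree one, and write $O(r)$ for terms of degree at least $r$. The homogeneous parts of all our series are polynomials. We use the following fact twice:

$$
\text{a rational function }f\text{ with }Df=0\text{ is independent of all the }t_i. \tag{2}
$$

Indeed, if $t_j$ is the last variable on which $f$ depends, then $\partial_{j+1}Df=\partial_jf\neq0$.

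Put

$$
B=\partial_1F'-\tfrac12u^2-\tfrac{\hbar}{12}u'',
\qquad
Q=B'u''-Bu'''.
$$

The explicit $\hbar$ cancels in $Q$:

$$
Q=(\partial_1F''-uu')\,u''-(\partial_1F'-\tfrac12u^2)\,u'''. \tag{3}
$$

**Lemma 1.** *We have $Q=O(4)$. If $Q=0$, then $B=0$.*

*Proof.* Equations (1) give $\langle\tau_a\tau_0^{a+2}\rangle_0=1$ and $\langle\tau_0\tau_1\tau_2\rangle_1=\frac1{12}$. Together with the dimension constraint, this yields

$$
u=t_0+O(2),\quad u''=t_2+O(2),\quad u'''=t_3+O(2),\quad
\partial_1F'=\tfrac12t_0^2+\tfrac{\hbar}{12}t_2+O(3).
$$

Hence $B=O(3)$. Differentiating the string equation gives

$$
u'=Du+1,\qquad u'''=Du'',\qquad \partial_1F''=D\partial_1F'+u.
$$

Therefore $B'=DB=O(3)$, and so $Q=O(4)$.

Suppose that $Q=0$ and $B\ne0$. The lowest homogeneous part $B_0$ of $B$ satisfies $t_2DB_0=t_3B_0$, that is, $D(B_0/t_2)=0$. By (2), $B_0$ is a multiple of $\hbar^gt_2$, and $g\ge2$ because $B=O(3)$.

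Now give $t_i$ weight $i-1$ and $\hbar$ weight $-3$. By the dimension constraint, $F$ has weight $-3$, so $B$ has weight $-2$. But $\hbar^gt_2$ has weight $1-3g\ne-2$, a contradiction. ∎

For $g,n\ge0$ let

$$
M=M_{g,n}=\overline{\mathcal M}_{g,5+n},\qquad \dim M=3g+n+2.
$$

Call the marked points $x_1,\dots,x_5$ and $p_1,\dots,p_n$. The $p_i$ are the *ordinary* points. From now on $\psi_i$ is the cotangent class at $p_i$. For $d\in\mathbb Z_{\ge0}^n$ write $\psi^d=\prod_i\psi_i^{d_i}$ and $|d|=\sum_i d_i$.

A separating node splits the indices of the $x_j$ into two sets $J$ and $J^c$. If one of them is empty, we call the node a *tail node*, and the side containing no $x_j$ a *tail*. If both are nonempty, let $\delta_J\in A^1(M)$ be the sum of all boundary divisors whose node induces the splitting $J\,|\,J^c$.

Let $E\in A^2(M)$ be the average, over all permutations of $x_1,\dots,x_5$, of

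$$
(\psi_{x_1}-\delta_{\{1\}})\,\delta_{\{1,2\}}-(\psi_{x_1}-\tfrac12\delta_{\{2\}})\,\delta_{\{1\}}.
$$

The divisors multiplied here have no common components. So each of the four products is a sum over chains of curves, with the genus and the ordinary points distributed in all stable ways. The generating series of their integrals against the $\psi^d$ are as follows.

| class | chain | series |
|---|---|---|
| $\psi_{x_1}\delta_{\{1,2\}}$ | $(x_1x_2)-(x_3x_4x_5)$ | $\partial_1F''\cdot u''$ |
| $\delta_{\{1\}}\delta_{\{1,2\}}$ | $(x_1)-(x_2)-(x_3x_4x_5)$ | $u\cdot u'\cdot u''$ |
| $\psi_{x_1}\delta_{\{1\}}$ | $(x_1)-(x_2x_3x_4x_5)$ | $\partial_1F'\cdot u'''$ |
| $\delta_{\{1\}}\delta_{\{2\}}$ | $(x_1)-(x_3x_4x_5)-(x_2)$ | $u\cdot u'''\cdot u$ |

Comparing with (3), we obtain

$$
Q=\sum_{g,n}\frac{\hbar^g}{n!}\sum_d t_{d_1}\cdots t_{d_n}\int_{M_{g,n}}E\,\psi^d. \tag{4}
$$

By Lemma 1, part (A) follows if all these integrals vanish. The same lemma already gives

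$$
\int_{M_{g,n}}E\,\psi^d=0\qquad\text{for }g+n\le3. \tag{5}
$$

A *tail map* is a gluing map

$$
\xi:M_{g_0,n_0}\times T\longrightarrow M_{g,n}
$$

that attaches tails at one or more of the $n_0$ ordinary points. Here $T$ is the product of the moduli spaces of the tails. Note that $\dim M_{g_0,n_0}<\dim M_{g,n}$.

For $J$ nonempty and proper, the nodes of type $J\,|\,J^c$ on the glued curve are exactly the nodes of that type on the first factor. The local equation of $\delta_J$ is the product of their smoothing parameters, so $\xi^*\delta_J=\delta_J\times1$. Also $\xi^*\psi_{x_j}=\psi_{x_j}\times1$. Hence

$$
\xi^*E=E\times1. \tag{6}
$$

## 3. Differentials with five poles

### 3.1. Residues may be assumed nonzero

Let $V\to M$ be the vector bundle with fibres $H^0(C,\omega_C(x_1+\dots+x_5))$. By the residue theorem, a differential $\eta$ in this space has zero residue at every tail node. Let

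$$
U=U_{g,n}\subset V
$$

be the locus where $\eta$ has nonzero residue at every $x_j$ and at every node that is not a tail node.

**Lemma 2.** *The locus $U$ is open, and pullback $A^*(M)\to A^*(U)$ is an isomorphism.*

*Proof.* Let $N\to M$ be either the identity, with a chosen $x_j$, or the gluing map of a boundary divisor whose node is not a tail node. The residue at the chosen point, or at a branch of the node, is a function $\rho$ on the pulled-back bundle $V_N$. It is linear on fibres.

We claim that $\rho$ is nonzero on every fibre. On a connected nodal curve, any two distinct smooth points $a,b$ admit a section of $\omega(a+b)$ with residues $1$ and $-1$. Apply this as follows:

- for $x_j$, use $x_j$ and another of the five points;
- for a separating node, use two of the five points on opposite sides;
- for a nonseparating node, use its two branches on the partial normalization.

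Thus $\ker\rho$ is a subbundle. Its Chow group is spanned by its restrictions to integral closed substacks $N'\subset N$. Each such restriction is the divisor of the function $\rho$ on $V_{N'}$. Hence $A_*(\ker\rho)\to A_*(V_N)$ is zero.

The complement $V\setminus U$ is the union of the images of the finitely many finite maps $\ker\rho\to V$. It is therefore closed, and $A_*(V\setminus U)\to A_*(V)$ is zero. Excision and homotopy invariance give $A^*(U)\cong A^*(V)\cong A^*(M)$. ∎

We use this isomorphism to regard every cycle on $U$ as a class on $M$.

For a tail map $\xi$, a differential on the glued curve consists of a differential on the first factor and a section of the dualizing sheaf on each attached tail. So the base change of $\xi$ along $U\to M$ is a finite map

$$
\tilde\xi:U_{g_0,n_0}\times H\longrightarrow U_{g,n}.
$$

Here $H$ is the open subset of the sum of the Hodge bundles over $T$ on which the residues at all nonseparating nodes are nonzero.

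### 3.2. Cut and paste

Near a smooth point where it vanishes to order $\kappa\ge0$, a holomorphic differential equals $d(z^{\kappa+1})$ in a suitable coordinate. This normal form persists on a collar under deformation.

**Collar principle.** *Let $(C_s,\eta_s)$ be a holomorphic family of curves, not necessarily compact, with differentials. Suppose that $\eta_0=d(z^{\kappa+1})$ near a circle $\gamma=\{|z|=\varepsilon\}$ in the smooth locus of $C_0$, and that $\eta_s$ has zero period along the continuation of $\gamma$. Then, for small $s$, a neighbourhood of $\gamma$ in the family is isomorphic to a constant family of annuli with differential $d(z^{\kappa+1})$.*

*Proof.* Near $\gamma$ write $\eta_s=dh_s$, with $h_s$ holomorphic in $s$ and $h_0=z^{\kappa+1}$. The root $z_s=h_s^{1/(\kappa+1)}$ with $z_0=z$ is single-valued. For small $s$ it is a coordinate on a thin annulus. ∎

We may therefore cut such a family along $\gamma$ and glue its inner part into any other curve with a differential, in place of a disc $\{|z|\le\varepsilon\}$ carrying $d(z^{\kappa+1})$.

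### 3.3. Loci with prescribed zeros

Let $U^\circ\subset U$ be the open set of curves without tails. On such a curve, $\eta$ has a pole at every node and every $x_j$. Hence it vanishes identically on no component, and it has exactly $2g+3$ zeros, counted with multiplicity.

For $k\in\mathbb Z_{\ge0}^n$ put

$$
Z(k)=\{(C,\eta)\in U^\circ:\ \operatorname{ord}_{p_i}\eta\ge k_i\text{ for all }i\}.
$$

Then

$$
Z(k)=\varnothing\qquad\text{if }|k|>2g+3. \tag{7}
$$

Let $\overline{Z(k)}$ be the closure in $U$. A *stratum* is an irreducible component of some $\overline{Z(k)}$. In particular, $U=\overline{Z(0)}$ is a stratum.

**Lemma 3.**

(a) *The first $k_i$ Taylor coefficients of $\eta$ at the points $p_i$ cut out $Z(k)$ transversally in $U^\circ$. Thus $Z(k)$ is smooth of pure codimension $|k|$, or empty.*

(b) *Smooth curves are dense in $Z(k)$.*

(c) *If $g\le3$, the permutations of $x_1,\dots,x_5$ act transitively on the components of $Z(k)$.*

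*Proof.* (a) Take a point of $Z(k)$, and write $\eta=d(z^{\kappa_i+1})$ on a small disc around $p_i$, where $\kappa_i\ge k_i$. By the collar principle, we can replace this disc by a disc marked at $z=0$ and carrying

$$
d\big(z^{\kappa_i+1}+a_{i,1}z+\dots+a_{i,k_i}z^{k_i}\big),
$$

with the $a_{i,j}$ small. This gives a family in $U^\circ$ on which the $|k|$ Taylor coefficients are the independent coordinates $j\,a_{i,j}$.

(b) At a node, the residue $r$ is nonzero. Choose coordinates on the two branches in which $\eta$ equals $r\,dz/z$ and $-r\,dw/w$. Replacing $zw=0$ by $zw=s$ smooths the node and leaves $\eta$ unchanged near the marked points.

(c) By (7) we may assume that $l=2g+3-|k|\ge0$. Consider tuples $(C,p_1,\dots,p_n,q_1,\dots,q_l,v)$ with $C$ smooth and

$$
v\in H^0\Big(C,\ \omega_C^{-1}\big(\textstyle\sum_i k_ip_i+\sum_jq_j\big)\Big).
$$

This line bundle has degree $5>2g-2$. By Riemann–Roch, the tuples are parametrized by a vector bundle over an irreducible base.

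Restrict to the open set where the $p_i$ are distinct and the section $v$ has five distinct zeros, all different from the $p_i$ and $q_j$. Setting $\eta=1/v$ produces exactly the points of $Z(k)$ with $C$ smooth, up to the ordering of the five poles. By (b), the quotient of $Z(k)$ by the permutations is irreducible. ∎

The next lemma says that the boundary of $Z(k)$ is a union of products.

**Lemma 4.** *Every irreducible component of $\overline{Z(k)}\setminus U^\circ$ has the form $\tilde\xi(Y_0\times W)$, where $\xi$ is a tail map, $Y_0\subset U_{g_0,n_0}$ is a stratum, and $W\subset H$ is closed and irreducible.*

*Proof.* Let $Z_=(\kappa)\subset Z(\kappa)$ be the locus where the orders at the ordinary points are exactly $\kappa$. By Lemma 3(a), it is open and dense.

The maximal tails of a curve are disjoint. Removing them and marking the attaching points leaves a stable curve without tails. So every point of $U\setminus U^\circ$ can be written as $\tilde\xi(c,w)$, with $c\in Z_=(\kappa)\subset U^\circ_{g_0,n_0}$ and $w\in H$, for some $\xi$ and $\kappa$.

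*Claim. If $c,c'\in Z_=(\kappa)$ and $\tilde\xi(c,w)\in\overline{Z(k)}$, then $\tilde\xi(c',w)\in\overline{Z(k)}$.*

By Lemma 3(b), there is a holomorphic family over a disc whose central fibre is $\tilde\xi(c,w)$ and whose other fibres are smooth curves in $Z(k)$. Around the $j$-th ordinary point of $c$, and likewise of $c'$, choose a disc $\{|z|\le\varepsilon\}$ on which the differential is $d(z^{\kappa_j+1})$. Take $\varepsilon$ so small that these discs are disjoint and contain no other special points.

In the central fibre, the $j$-th boundary circle encloses the disc together with the tail attached at its centre, if there is one. In a nearby fibre, the continuation of this circle bounds a smooth compact surface containing none of $x_1,\dots,x_5$. Its period is therefore zero by Stokes' theorem, and the collar principle applies.

Cut the family along these $n_0$ circles and keep the inner parts, which contain all of $p_1,\dots,p_n$. Glue them to the constant family formed by $c'$ with its discs removed. The new family has central fibre $\tilde\xi(c',w)$.

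The other fibres of the new family have only the nodes of $c'$, so they have no tails. Their residues are those of $c'$, and their orders at the $p_i$ are those of the original family. They therefore lie in $Z(k)$. This proves the claim.

By the claim, the closed set $W_{\xi,\kappa}=\{w\in H:\tilde\xi(c,w)\in\overline{Z(k)}\}$ does not depend on $c\in Z_=(\kappa)$. Hence

$$
\overline{Z(k)}\setminus U^\circ
=\bigcup_{\xi,\kappa}\tilde\xi\big(Z_=(\kappa)\times W_{\xi,\kappa}\big)
=\bigcup_{\xi,\kappa}\tilde\xi\big(\overline{Z(\kappa)}\times W_{\xi,\kappa}\big).
$$

The unions run over the pairs with $Z(\kappa)\neq\varnothing$, which are finite in number by (7). The second equality holds because the left side is closed. Since $\tilde\xi$ is finite, decomposing both factors into irreducible components proves the lemma. ∎

## 4. Proof of the KdV equation

Call a class $y\in A^*(M_{g,n})$ *null* if $\int E\,\psi^d\,y=0$ for all $d$. The null classes form a vector space closed under multiplication by each $\psi_i$. Write $\equiv$ for equality modulo null classes.

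Under a tail map, $\psi^d$ pulls back to a product of $\psi$-monomials on the two factors. So (6) and the projection formula give

$$
y\text{ null}\quad\Longrightarrow\quad\xi_*(y\times w)\text{ null for every }w\in A^*(T). \tag{8}
$$

**Proposition.** *The class of every stratum is null.*

*Proof.* We use induction on $\dim M_{g,n}$. Let $Y$ be a component of $\overline{Z(k)}$, and let $e_i$ denote the $i$-th unit vector.

*Step 1: multiplication by $\psi_i$.* On $Y$, the differential vanishes to order at least $k_i$ at $p_i$. Its coefficient of $z^{k_i}dz$ is thus a section of the $(k_i+1)$-st power of the cotangent line at $p_i$. By Lemma 3(a), on $Y\cap U^\circ$ this section vanishes transversally, exactly along $Y\cap Z(k+e_i)$.

Let $X$ be any other component of its divisor on $Y$. Then $X$ lies in $\overline{Z(k)}\setminus U^\circ$ and has codimension $|k|+1$ in $U$. That set has codimension at least $|k|+1$, so $X$ is one of its components. By Lemma 4, $X=\tilde\xi(Y_0\times W)$.

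Since $H$ is open in a vector bundle over $T$, the class $[W]$ is pulled back from some $w\in A^*(T)$. By flat base change, a positive multiple of $[X]$ equals $\xi_*([Y_0]\times w)$. This class is null by the induction hypothesis and (8). Therefore

$$
(k_i+1)\,\psi_i\,[Y]\equiv\sum_{Y'}[Y'], \tag{9}
$$

where $Y'$ runs over the components of $\overline{Z(k+e_i)}$ contained in $Y$.

Since $Z(k)$ is smooth, each component of $Z(k+e_i)$ lies in exactly one component of $Z(k)$. Summing (9) over $Y$ and starting from $[U]=1$, we get

$$
k_1!\cdots k_n!\;\psi^k\equiv\big[\overline{Z(k)}\big]. \tag{10}
$$

By (9), every $\psi^d[Y]$ is congruent to a linear combination of strata. It therefore suffices to show that $\int E\,[Y]=0$ for every stratum $Y$.

*Step 2: counting zeros.* The class $E$ has degree two and $\dim M=3g+n+2$. So the integral vanishes unless $|k|=3g+n$. In that case (7) gives $3g+n\le2g+3$, that is,

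$$
g+n\le3.
$$

Now (5) and (10) give $\int E\,[\overline{Z(k)}]=0$. By Lemma 3(c) and the symmetry of $E$, all components of $\overline{Z(k)}$ contribute equally to this integral. Hence each contributes zero. ∎

Applied to the stratum $U$, the proposition says that $\int E\,\psi^d=0$ for all $g,n,d$. Thus $Q=0$ by (4), and $B=0$ by Lemma 1. **This proves (A).**

## 5. The hierarchy and the recursion

This section is purely formal. For $a,b\ge0$ put

$$
\nabla_a=(2a+1)!!\,\partial_a,\qquad f_a=\nabla_aF,\qquad f_{ab}=\nabla_a\nabla_bF,\qquad r_a=f_a'.
$$

Also put $r_{-1}=1$ and $K=u'+2u\partial_0+\frac\hbar4\partial_0^3$.

### 5.1. Proof of (B)

We must show that

$$
r_{a+1}'=Kr_a\qquad(a\ge-1). \tag{11}
$$

The case $a=-1$ is trivial. Let $a\ge0$ and $G=r_{a+1}'-Kr_a$.

Put $L=\partial_1-u\partial_0-\frac{\hbar}{12}\partial_0^3$. Then $Lr_a=\nabla_aB=0$. The Leibniz rule gives the operator identities

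$$
(L-u')\,\partial_0=\partial_0L,\qquad (L-u')K-KL=B''+2B'\partial_0=0.
$$

Hence $(L-u')G=0$.

By the dilaton equation, the derivation $\partial_1-\Theta$ multiplies a $j$-th order $t$-derivative of $F$ by $j-2$, for $j\ge1$. It multiplies $\hbar$ by $-2$. So $(\partial_1-\Theta)G=G$, and therefore

$$
(\Theta+1)G=(uG)'+\tfrac{\hbar}{12}G'''.
$$

Suppose that $G\ne0$. Let $\hbar^gP$ be its nonzero part with the smallest $g$, and then with the smallest degree $n$ in the $t_i$. The last equation gives $(2g+n)P=t_0\partial_0P$. This forces $g=0$, with $P$ a multiple of $t_0^n$.

However, at $\hbar=t_1=t_2=\dots=0$ we have $r_a=(2a+1)!!\,t_0^{a+1}/(a+1)!$. So there $r_{a+1}'=(2a+3)r_a=Kr_a$. Thus $P=0$, a contradiction. ∎

### 5.2. Proof of (C)

The case $m=0$ is the string equation. For $m\ge1$, put $s_j=t_j/(2j-1)!!$, where $(-1)!!=1$, and

$$
\Phi_m=-f_m+\sum_{j\ge0}s_jf_{j+m-1}+\frac12\sum_{a+b=m-2}(\hbar f_{ab}+f_af_b)+\frac{\hbar}{8}\,\delta_{m,1}.
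$$

Applying $\prod_{i\in S}\nabla_{k_i}$ at $t=0$ shows that (C) is the statement $\Phi_m=0$. The equation $\Phi_1=0$ follows from the dilaton equation, because $\sum_i(2d_i+1)=3(2g-2+n)$ in every nonzero bracket. We link consecutive $\Phi_m$ by two identities.

**First identity.** With $\Delta=\partial_0-D$,

$$
\Delta\Phi_{m+1}=(2m+2)\,\Phi_m\qquad(m\ge1). \tag{12}
$$

We have $\Delta s_j=\delta_{j,0}-(2j+1)s_{j+1}$. The string equation gives

$$
\Delta f_a=(2a+1)f_{a-1}+\delta_{a,0}t_0,\qquad
\Delta f_{ab}=(2a+1)f_{a-1,b}+(2b+1)f_{a,b-1}+\delta_{a,0}\delta_{b,0},
$$

where any $f$ with a negative index is zero. So $\Delta$ sends the three terms of $\Phi_{m+1}$ to

$$
\begin{gathered}
-(2m+3)f_m,\\
f_m-t_0f_{m-1}+(2m+2)\sum_{j\ge0}s_jf_{j+m-1},\\
t_0f_{m-1}+(m+1)\sum_{a+b=m-2}(\hbar f_{ab}+f_af_b)+\tfrac\hbar2\,\delta_{m,1}.
\end{gathered}
$$

Adding these gives (12).

**Second identity.**

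$$
\Phi_{m+1}'''=(K\Phi_m')'\qquad(m\ge1). \tag{13}
$$

Differentiation gives

$$
\begin{aligned}
\Phi_m'&=-r_m+f_{m-1}+\sum_js_jr_{j+m-1}+\sum_{a+b=m-2}\big(\tfrac\hbar2f_{ab}'+f_ar_b\big),\\
\Phi_{m+1}''&=-r_{m+1}'+2r_m+\sum_js_jr_{j+m}'+\sum_{a+b=m-1}\big(\tfrac\hbar2f_{ab}''+f_ar_b'+r_ar_b\big).
\end{aligned}
$$

From (11) we obtain the two formulas

$$
\begin{aligned}
K(\phi\,r_b)&=\phi\,r_{b+1}'+2u\phi'r_b+\tfrac\hbar4\big(3\phi'r_b''+3\phi''r_b'+\phi'''r_b\big),\\
Kf_{ab}'&=f_{a,b+1}''-r_a''r_b-2r_a'r_b'.
\end{aligned}
$$

The first holds for any series $\phi$ and any $b\ge-1$. The second comes from applying $\nabla_a$ to $r_{b+1}'=Kr_b$.

Let $\sum^*$ denote a sum over $a,b\ge-1$. Substituting the two formulas, we find

$$
K\Phi_m'-\Phi_{m+1}''
=\sum^{*}_{a+b=m-2}\Big(2u\,r_ar_b+\tfrac\hbar2r_ar_b''-\tfrac\hbar4r_a'r_b'\Big)-\sum^{*}_{a+b=m-1}r_ar_b.
$$

The derivative of the right side is $2\sum^*_{a+b=m-2}r_a\,(Kr_b-r_{b+1}')$, which vanishes by (11). This proves (13).

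**Conclusion.** Call a series *constant* if it depends only on $\hbar$. We show by induction that every $\Phi_m$ is constant, starting from $\Phi_1=0$.

Suppose that $\Phi_m$ is constant. Then $\partial_0^3\Phi_{m+1}=0$ by (13), and $\Delta\Phi_{m+1}$ is constant by (12). Since $\partial_0$ and $D$ commute,

$$
D^3\Phi_{m+1}=\partial_0^3\Phi_{m+1}-(\partial_0^2+\partial_0D+D^2)\,\Delta\Phi_{m+1}=0.
$$

By (2), applied to homogeneous parts, the kernel of $D$ consists of the constants. The image of $D$ contains no nonzero constant. Hence $\Phi_{m+1}$ is constant.

Finally, (12) gives $(2m+2)\Phi_m=\Delta\Phi_{m+1}=0$ for all $m\ge1$. This proves (C) and completes the proof of the theorem. ∎

## References

[A+] J. E. Andersen, G. Borot, S. Charbonnier, A. Giacchetto, D. Lewański, C. Wheeler, *On the Kontsevich geometry of the combinatorial Teichmüller space*, arXiv:2010.11806.

[ACG] E. Arbarello, M. Cornalba, P. Griffiths, *Geometry of Algebraic Curves II*, Springer, 2011.

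[AHS] A. Alexandrov, F. Hernández Iglesias, S. Shadrin, *Buryak–Okounkov formula for the n-point function and a new proof of the Witten conjecture*, IMRN 2021, 14296–14315.

[BLS] X. Blot, D. Lewański, S. Shadrin, *Beyond descendants: integrable observables for cohomological field theories*, arXiv:2605.22236.

[BS] A. Buryak, S. Shadrin, *Tautological relations and integrable systems*, Épijournal Géom. Algébrique 8 (2024), Art. 12.

[BSS] X. Blot, A. Sauvaget, S. Shadrin, *The master relation for polynomiality and equivalences of integrable systems*, arXiv:2406.16632.

[CLL] L. Chen, Y. Li, K. Liu, *Localization, Hurwitz numbers and the Witten conjecture*, Asian J. Math. 12 (2008), 511–518.

[DVV] R. Dijkgraaf, H. Verlinde, E. Verlinde, *Loop equations and Virasoro constraints in non-perturbative two-dimensional quantum gravity*, Nucl. Phys. B 348 (1991), 435–456.

[ELSV] T. Ekedahl, S. Lando, M. Shapiro, A. Vainshtein, *Hurwitz numbers and intersections on moduli spaces of curves*, Invent. Math. 146 (2001), 297–327.

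[F] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[GK] S. Grushevsky, I. Krichever, *Foliations on the moduli space of curves, vanishing in cohomology, and Calogero–Moser curves*, arXiv:1108.4211.

[KaL] M. Kazarian, S. Lando, *An algebro-geometric proof of Witten's conjecture*, J. Amer. Math. Soc. 20 (2007), 1079–1089.

[KiL] Y.-S. Kim, K. Liu, *A simple proof of Witten conjecture through localization*, arXiv:math/0508384.

[Ko] M. Kontsevich, *Intersection theory on the moduli space of curves and the matrix Airy function*, Comm. Math. Phys. 147 (1992), 1–23.

[KZ] M. Kontsevich, A. Zorich, *Connected components of the moduli spaces of Abelian differentials with prescribed singularities*, Invent. Math. 153 (2003), 631–678.

[M] M. Mirzakhani, *Weil–Petersson volumes and intersection theory on the moduli space of curves*, J. Amer. Math. Soc. 20 (2007), 1–23.

[OP] A. Okounkov, R. Pandharipande, *Gromov–Witten theory, Hurwitz numbers, and matrix models, I*, arXiv:math/0101147.

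[PS] G. Politopoulos, A. Sauvaget, *Computation of λ-classes via strata of differentials*, arXiv:2206.00358.

[S] A. Sauvaget, *Cohomology classes of strata of differentials*, arXiv:1701.07867.

[V] A. Vistoli, *Intersection theory on algebraic stacks and on their moduli spaces*, Invent. Math. 97 (1989), 613–670.

[W] E. Witten, *Two-dimensional gravity and intersection theory on moduli space*, Surveys in Differential Geometry 1 (1991), 243–310.

[Y] D. Yang, *KdV integrability in GUE correlators*, arXiv:2603.24956.
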